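# A short proof of Vig's theorems on Marvizi–Melrose invariants and isospectral compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vig determined the highest-derivative term of every Marvizi–Melrose invariant of a convex billiard table, and deduced that marked length isospectral sets are $C^\infty$-compact. We give a short elementary proof of both theorems, including the exact constants. The invariants are constructed from Cauchy's perimeter formula, and all the constants are read off from one second variation at the disc.

## 1. Introduction

A *table* is a compact convex set $\Omega\subset\mathbb R^2$ whose boundary is $C^\infty$ and has curvature $\kappa>0$. Let $\ell$ be its perimeter, $\gamma(s)$ an arclength parametrization of $\partial\Omega$, and $\kappa_j=d^j\kappa/ds^j$. We write $|K|$ for the perimeter of a convex body $K$.

We use two classical facts about billiards (see [Si, T]).

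**Birkhoff's variational principle.** The marked length spectrum assigns to each reduced fraction $p/q\in(0,\frac12]$ the maximal length of a periodic orbit of rotation number $p/q$. This length is

$$
\operatorname{MLS}(p/q)=\max\Big\{\sum_{i=1}^q|\gamma(s_i)-\gamma(s_{i-1})| \;:\; 0\le s_i-s_{i-1}\le \ell,\ \ s_q=s_0+p\ell\Big\}. \tag{1}
$$

In particular, $L_q:=\operatorname{MLS}(1/q)$ is the largest perimeter of the convex hull of $q$ boundary points.

**The string property.** For a convex body $K\subset\operatorname{int}\Omega$ put

$$
Q_K(P)=|\operatorname{conv}(K\cup\{P\})|-|K|,\qquad P\in\partial\Omega .
$$

If $\partial K$ is a caustic, then $Q_K$ is constant. This constant is the *Lazutkin parameter* of the caustic.

Let $\mathcal A_k$ be the space of curvature polynomials of differential degree at most $k$. It is the real span of the monomials

$$
\kappa^{\alpha}\kappa_{j_1}\cdots\kappa_{j_d},\qquad \alpha\in\tfrac13\mathbb Z,\quad d\ge0,\quad j_i\ge1,\quad j_1+\dots+j_d\le k. \tag{2}
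$$

**Theorem A.** *There are universal polynomials $\mathcal P_m\in\mathcal A_{2m-2}$, $m\ge1$, such that the numbers $\mathcal I_m=\int_{\partial\Omega}\mathcal P_m\,ds$ have the following properties.*

*(i) If $\partial K$ is a convex caustic of $\Omega$ with Lazutkin parameter $Q$, then, uniformly over such caustics,*

$$
|K|\sim \ell+\sum_{m\ge1}\frac{\mathcal I_m}{m!}\Big(\frac32Q\Big)^{2m/3}\qquad(Q\to0).
$$

*(ii) Two tables $\Omega,\tilde\Omega$ have the same $\ell,\mathcal I_1,\mathcal I_2,\dots$ if and only if $L_q-\tilde L_q=O(q^{-\infty})$. In particular, these numbers are marked length spectral invariants.*

*(iii) $\mathcal P_1=-\frac12\kappa^{2/3}$, and for $m\ge2$*

$$
\mathcal P_m=c_m\,\kappa^{-4m/3}\kappa_{m-1}^2+\mathcal R_m,\qquad c_m=\frac{(2m+3)\,m!\,\zeta(2m+2)}{\pi^{2m+2}},
$$

*where $\mathcal R_m\in\mathcal A_{2m-2}$ involves only $\kappa^{\pm1/3},\kappa_1,\dots,\kappa_{m-2}$.*

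**Theorem B.** *The curvature functions of all tables with the same marked length spectrum as $\Omega$ form a compact subset of $C^\infty(\mathbb R/\ell\mathbb Z)$. The same holds for all tables with the same $\ell,\mathcal I_1,\mathcal I_2,\dots$ as $\Omega$.*

### Previous work

Lazutkin [L] proved that convex caustics accumulate at the boundary. Hence (i) determines the $\mathcal I_m$, and they are the Marvizi–Melrose invariants as normalized in [V]. The caustic expansion, its spectral invariance and the locality of its coefficients go back to Marvizi and Melrose [MM] and Amiran [A2]; see also [Si]. The invariants $\mathcal I_1,\mathcal I_2$ were computed in [MM]. Sorrentino [So] computed $\mathcal I_3,\mathcal I_4$ by computer algebra, and Zhang [Z] gave an iterative normal form scheme for the equivalent coefficients of Mather's $\beta$-function.

Theorem A(iii) for all $m$ and Theorem B are due to Vig [V], and I know of no other proof. Vig's argument starts from the interpolating Hamiltonian of [MM] and a KAM normal form. It classifies the terms of a Lie series, reduces $c_m$ to ten integrals, and sums these using several generating functions and convolution identities. The compactness argument also uses Sorrentino's formula for $\mathcal I_3$.

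### What is new

The contribution of this paper is the proof.

- One scalar equation, $Q_K=\text{const}$, solved in power series, produces all the invariants and their differential degrees. A short comparison lemma links them to true caustics and to the length spectrum (§§2–4). No interpolating Hamiltonian, KAM theory or Aubry–Mather theory is used.
- All the constants $c_m$ come from the single closed formula (10), which is a perfect square (§5). This explains their positivity and the appearance of $\zeta(2m+2)$.
- One interpolation estimate handles every $m\ge3$, so no formula for $\mathcal I_3$ is needed (§6).

No result of [V], [MM] or [So] is assumed.

Several ingredients have precedents. Support functions are standard billiard coordinates [BM], and approximate caustics appear in [L, MM, A1]. Lemma 1 is a geometric form of the usual calibration argument for invariant curves (compare [A2, Si]). Perturbations of the disc's caustics beyond first order are studied, for other purposes, in [KK, KR]. The compactness scheme is that of [M, OPS], and the bound on $\log\kappa$ and the closedness argument in §6 follow [V].

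## 2. A comparison lemma

Put $e_\varphi=(\cos\varphi,\sin\varphi)$. Let $K\subset\operatorname{int}\Omega$ be a convex body with support function $g(\varphi)=\max_{z\in K}\langle z,e_\varphi\rangle$. Cauchy's formula says that $|K|=\int_0^{2\pi}g$. The support function of the convex hull of a union is the maximum of the support functions. Therefore

$$
Q_K(P)=\int_0^{2\pi}\big(\langle P,e_\varphi\rangle-g(\varphi)\big)_+\,d\varphi. \tag{3}
$$

The integrand is positive on a single open arc $J_K(P)$, whose endpoints are the outer normals of the two support lines of $K$ through $P$.

Every $\varphi$ is the left endpoint of such an arc. Indeed, follow the support line with outer normal $e_\varphi$ in the direction $e_{\varphi+\pi/2}$, and let $P$ be the point where it leaves $\Omega$. Iterating gives the *chain* of $K$:

$$
0=\varphi_0<\varphi_1<\cdots,\qquad P_i\in\partial\Omega,\qquad J_K(P_i)=(\varphi_{i-1},\varphi_i).
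$$

By (3), each step has length at least $\min Q_K/\operatorname{diam}\Omega>0$. Hence $\varphi_i\to\infty$.

**Lemma 1.** *Let $K,K'\subset\operatorname{int}\Omega$ be convex bodies.*

*(a) If $Q_K\ge Q_{K'}$ on $\partial\Omega$, then $|K|\le|K'|$.*

*(b) $L_q\le |K|+q\max Q_K$ for every $q\ge2$.*

*(c) If the chain of $K$ has $\varphi_q=2\pi$, then $L_q\ge|K|+q\min Q_K$.*

*Proof.* (a) Let $\hat g$ be the support function of $K'$. Along the chain of $K$, formula (3) gives

$$
\int_{\varphi_{i-1}}^{\varphi_i}(\hat g-g)=Q_K(P_i)-\int_{\varphi_{i-1}}^{\varphi_i}\big(\langle P_i,e_\varphi\rangle-\hat g\big)\ \ge\ Q_K(P_i)-Q_{K'}(P_i)\ \ge\ 0 .
$$

So $\int_0^{\varphi_i}(\hat g-g)\ge0$ for all $i$. Since $\varphi_i\to\infty$, the periodic function $\hat g-g$ has nonnegative mean.

(b) For arbitrary $P_1,\dots,P_q\in\partial\Omega$, integrate the inequality

$$
\max_i\langle P_i,e_\varphi\rangle\le g(\varphi)+\sum_i\big(\langle P_i,e_\varphi\rangle-g(\varphi)\big)_+ .
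$$

(c) For the first $q$ points of the chain,

$$
L_q\ge\int_0^{2\pi}\max_i\langle P_i,e_\varphi\rangle\,d\varphi\ge\sum_{i=1}^q\int_{\varphi_{i-1}}^{\varphi_i}\langle P_i,e_\varphi\rangle\,d\varphi=|K|+\sum_{i=1}^qQ_K(P_i).\qquad\square
$$

## 3. Approximate caustics

Let $h(\theta)$ be the support function of $\Omega$, and let $X(\theta)=he_\theta+h'e_{\theta+\pi/2}$ be the boundary point with outer normal $e_\theta$. The radius of curvature is $\rho=h+h''=1/\kappa$, and $ds=\rho\,d\theta$. Thus

$$
\partial_\theta\mathcal A_k\subset\mathcal A_{k+1},\qquad \mathcal A_j\mathcal A_k\subset\mathcal A_{j+k}.
$$

We write $A\asymp B$ if $A/B$ lies between two positive constants.

Take any smooth function $v(\theta,t)$, $2\pi$-periodic in $\theta$, whose Taylor series at $t=0$ is

$$
v\sim u_1+u_2t+u_3t^2+\cdots,\qquad u_1=\tfrac12\rho^{1/3}.
$$

For small $t>0$, the function $g=h-tv$ satisfies $g<h$ and $g+g''>0$. It is therefore the support function of a convex body $K_t\subset\operatorname{int}\Omega$.

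**Lemma 2.** *The arcs $J_{K_t}(P)$ have length $\asymp\sqrt t$, uniformly in $P$. There is exactly one choice of $u_2,u_3,\dots$ for which*

$$
Q_{K_t}=\tfrac23t^{3/2}+O(t^\infty)\quad\text{uniformly on }\partial\Omega. \tag{4}
$$

*For this choice, $u_m$ is a universal element of $\mathcal A_{2m-2}$.*

*Proof.* Variation of constants in $h+h''=\rho$ gives

$$
\langle X(\theta),e_{\theta+x}\rangle=h(\theta)\cos x+h'(\theta)\sin x=h(\theta+x)-\int_0^x\sin(x-z)\,\rho(\theta+z)\,dz .
$$

Put $t=\varepsilon^2$, $P=X(\theta)$ and $\varphi=\theta+\varepsilon y$. Then $\langle P,e_\varphi\rangle-g(\varphi)=\varepsilon^2f$, where

$$
f(\theta,\varepsilon,y)=v(\theta+\varepsilon y,\varepsilon^2)-\int_0^y\frac{\sin\varepsilon(y-z)}{\varepsilon}\,\rho(\theta+\varepsilon z)\,dz .
$$

This function is smooth across $\varepsilon=0$, where it equals $\frac12(\rho^{1/3}-\rho y^2)$. The zeros $y=\pm\rho^{-1/3}$ are simple, with $\partial_yf=\mp\rho^{2/3}$. They continue to smooth zeros $y_\pm(\theta,\varepsilon)$, between which $f>0$. Hence $J_{K_t}(P)=(\theta+\varepsilon y_-,\theta+\varepsilon y_+)$, which proves the first claim. Moreover,

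$$
Q_{K_t}(X(\theta))=\varepsilon^3F(\theta,\varepsilon),\qquad F=\int_{y_-}^{y_+}f\,dy,\qquad F(\theta,0)=\tfrac23 .
$$

The function $F$ is smooth. It is even in $\varepsilon$, because $f(\theta,-\varepsilon,-y)=f(\theta,\varepsilon,y)$.

For $m\ge1$, let $G_m$ be the coefficient of $\varepsilon^{2m}$ in $F$ when $v$ is replaced by its truncation $u_1+\dots+u_mt^{m-1}$. Restoring the rest of $v$ changes $f$ by $\varepsilon^{2m}u_{m+1}(\theta)+O(\varepsilon^{2m+1})$ and changes $y_\pm$ by $O(\varepsilon^{2m})$. Since $f$ vanishes at $y_\pm$, the coefficient of $\varepsilon^{2m}$ in $F$ is

$$
G_m+2\rho^{-1/3}u_{m+1}.
$$

So (4) is equivalent to the recursion $u_{m+1}=-\frac12\rho^{1/3}G_m$ for all $m\ge1$.

Suppose that $u_j\in\mathcal A_{2j-2}$ for $j\le m$, and use the truncated $v$. In the Taylor expansion of $f$, each further $\theta$-derivative comes with a factor $\varepsilon$. Thus the coefficient of $\varepsilon^k$ in $f$ is a polynomial in $y$ with coefficients in $\mathcal A_k$. Solving $f(\theta,\varepsilon,y_\pm)=0$ order by order requires division only by $\mp\rho^{2/3}$, which is invertible in $\mathcal A_0$. So the coefficients of $\varepsilon^k$ in $y_\pm$, and then in $F$, are universal elements of $\mathcal A_k$. In particular $u_{m+1}\in\mathcal A_{2m}$. $\square$

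From now on the $u_m$ are those of Lemma 2. Borel's construction provides a smooth $v$ with this Taylor series:

$$
v=\sum_{m\ge1}\chi(\mu_mt)\,t^{m-1}u_m, \tag{5}
$$

where $\chi$ is a cutoff equal to $1$ near $0$, and the constants $\mu_m$ grow fast enough. We *define*

$$
\mathcal I_m=-m!\int_0^{2\pi}u_m\,d\theta=-m!\int_{\partial\Omega}\kappa\,u_m\,ds .
$$

Then $\mathcal I_1=-\frac12\int\kappa^{2/3}ds$. By Cauchy's formula, $\Lambda(t):=|K_t|$ is smooth up to $t=0$, and

$$
\Lambda(t)\sim\ell+\sum_{m\ge1}\frac{\mathcal I_m}{m!}\,t^m. \tag{6}
$$

## 4. Proof of Theorem A(i) and (ii)

**(i)** Let $\partial K$ be a convex caustic with Lazutkin parameter $Q=\frac23t^{3/2}$. Fix $N\ge2$ and put $t_\pm=t\pm t^N$. By (4), we have $Q_{K_{t_-}}\le Q\le Q_{K_{t_+}}$ once $t$ is small in terms of $N$ and $\Omega$. Lemma 1(a) gives

$$
\Lambda(t_+)\le|K|\le\Lambda(t_-).
$$

Hence $|K|=\Lambda(t)+O(t^N)$, and (i) follows from (6).

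**(ii)** The angle $\varphi_q$ in the chain of $K_t$ is continuous in $t$, because support lines of $K_t$ cross $\partial\Omega$ transversally and $y_\pm$ are continuous. By Lemma 2, $\varphi_q\asymp q\sqrt t$. So for every large $q$, the intermediate value theorem gives $t_q\asymp q^{-2}$ with $\varphi_q=2\pi$.

Let $\tilde\Omega$ be another table. Apply Lemma 1(c) to $K_{t_q}\subset\Omega$ and Lemma 1(b) to $\tilde K_{t_q}\subset\tilde\Omega$, and subtract. The terms $\frac23qt_q^{3/2}$ coming from (4) cancel, leaving

$$
\Lambda(t_q)-\tilde\Lambda(t_q)\le L_q-\tilde L_q+O(q^{-\infty}). \tag{7}
$$

Suppose $L_q-\tilde L_q=O(q^{-\infty})$. By (7), the first nonzero Taylor coefficient of $\Lambda-\tilde\Lambda$, if there is one, cannot be positive. Exchanging the tables shows that it cannot be negative. So the two series (6) agree.

Conversely, if the series agree, then (7) and its counterpart with the tables exchanged give $L_q-\tilde L_q=O(q^{-\infty})$. $\square$

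## 5. Proof of Theorem A(iii)

### The form of the integrand

Let $m\ge2$. We know that $\mathcal I_m$ is the $ds$-integral of a universal element of $\mathcal A_{2m-2}$. Consider a monomial in which the highest derivative $\kappa_r$, $r\ge1$, occurs only to the first power.

If $r=1$, the monomial is $\kappa^\alpha\kappa_1$, and it integrates to zero. If $r\ge2$, it is $B\kappa_{r-1}^k\kappa_r$, where $k\ge0$ and $B$ involves only $\kappa,\dots,\kappa_{r-2}$. Then

$$
\int B\,\kappa_{r-1}^k\kappa_r\,ds=-\frac1{k+1}\int(\partial_sB)\,\kappa_{r-1}^{k+1}\,ds .
$$

This lowers the order of the highest derivative and stays within $\mathcal A_{2m-2}$. After finitely many such steps, every monomial is either a power of $\kappa$ or contains its highest derivative $\kappa_r$ at least twice. In the second case $r\le m-1$, with equality only for $\kappa^\alpha\kappa_{m-1}^2$.

Next we use scaling. The bodies $\lambda K_{\lambda^{-2/3}t}$ satisfy (4) in $\lambda\Omega$ and have the required $u_1$. By the uniqueness in Lemma 2,

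$$
\mathcal I_m(\lambda\Omega)=\lambda^{1-2m/3}\,\mathcal I_m(\Omega).
$$

The integral of the monomial (2) scales by $\lambda^{1-\alpha-d-\sum j_i}$. Distinct powers of $\lambda$ are linearly independent, so we may discard all monomials with $\alpha+d+\sum j_i\ne2m/3$. What remains is

$$
\mathcal P_m=c_m\kappa^{-4m/3}\kappa_{m-1}^2+\mathcal R_m,
$$

with $\mathcal R_m$ as in (iii) and some universal constant $c_m$. Note that $\mathcal P_m$ has no monomial with $d=1$. Its only possible monomial with $d=0$ is $\kappa^{2m/3}$, and those with $d=2$ have the form $\kappa^\alpha\kappa_j^2$.

### The constant

Fix an integer $n\ge2$. For small $\eta$, let $\Omega_\eta$ be the table with $h=1+\eta\cos n\theta$. Let $H_m(n)$ be the coefficient of $\eta^2$ in $\mathcal I_m(\Omega_\eta)$. We compute it in two ways.

*First computation.* We have

$$
\rho=1-\eta(n^2-1)\cos n\theta,\qquad \kappa_j=\eta(n^2-1)\,\partial_\theta^j\cos n\theta+O(\eta^2)\quad(j\ge1).
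$$

So the monomial $\kappa^\alpha\kappa_j^2$ contributes $\pi n^{2j}(n^2-1)^2$ to $H_m(n)$. The integral $\int\kappa^{2m/3}ds=\int\rho^{1-2m/3}d\theta$ contributes a constant multiple of $(n^2-1)^2$. Monomials with $d\ge3$ contribute nothing. Hence, for $m\ge2$, $H_m$ is a polynomial in $n$ with

$$
H_m(n)=\pi c_m\,n^{2m+2}+\text{lower powers of }n. \tag{8}
$$

*Second computation.* We solve (4) to second order in $\eta$. Write $\equiv$ for equality modulo $O(t^\infty)$, with $n$ fixed.

Choose the $\mu_m$ in (5) independent of $\eta$, so that $v$ and $F$ are jointly smooth in all variables. Since $F-\frac23$ vanishes to infinite order at $\varepsilon=0$ for every $\eta$, we may differentiate (4) in $\eta$.

At $\eta=0$ each $u_m$ is constant, and $\partial_\eta u_m$ is a linear combination of $\cos n\theta$ and $\sin n\theta$. So the support function of $K_t$ has the form

$$
g=\cos a+\eta\,g_1(\theta)+\eta^2g_2(\theta)+O(\eta^3),
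$$

where $a>0$, $g_1$ and $g_2$ depend on $t$, and $g_1$ lies in the span of $\cos n\theta$ and $\sin n\theta$. Since $\cos a=1-t/2+\cdots$, the function $a^2=t+O(t^2)$ is smooth in $t$. Its Taylor series does not depend on $n$. Division by $a$, $\sin a$ or $\sin na$ preserves $\equiv$.

For fixed $\theta$ and $t>0$, formula (3) expresses $Q_{K_t}(X(\theta))$ as the integral of the positive part of

$$
\psi(x)=\cos x-\cos a+\eta\,\psi_1(x)-\eta^2g_2(\theta+x)+O(\eta^3),
$$

where

$$
\psi_1(x)=\cos n\theta\cos x-n\sin n\theta\sin x-g_1(\theta+x).
$$

The zeros of $\psi$ are $x_\pm=\pm a\pm\eta\,\psi_1(\pm a)/\sin a+O(\eta^2)$, and $\partial_\eta Q_{K_t}=\int_{x_-}^{x_+}\partial_\eta\psi\,dx$. Thus the terms of order $1$, $\eta$ and $\eta^2$ in (4) read

$$
2(\sin a-a\cos a)\equiv\tfrac23t^{3/2}, \tag{9a}
$$

$$
\int_{-a}^a\psi_1(x)\,dx\equiv0, \tag{9b}
$$

$$
\frac{\psi_1(a)^2+\psi_1(-a)^2}{2\sin a}-\int_{-a}^ag_2(\theta+x)\,dx\equiv0. \tag{9c}
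$$

The integral in (9b) equals $2\sin a\cos n\theta-\frac{2\sin na}{n}\,g_1(\theta)$. Therefore

$$
g_1\equiv\frac{n\sin a}{\sin na}\cos n\theta,\qquad\text{and so}\qquad \psi_1(\pm a)\equiv\sin a\,(\cot a-n\cot na)\cos n\theta .
$$

Integrating (9c) over $\theta$ now gives

$$
2a\int_0^{2\pi}g_2\,d\theta\equiv\pi\sin a\,(\cot a-n\cot na)^2 .
$$

By Cauchy's formula, $\int g_2\,d\theta$ is the coefficient of $\eta^2$ in $\Lambda(t)$. We obtain the following identity of Taylor series in $t$:

$$
\boxed{\ \sum_{m\ge1}\frac{H_m(n)}{m!}\,t^m=\frac{\pi}{2}\,\frac{\sin a}{a}\,\big(\cot a-n\cot na\big)^2\ } \tag{10}
$$

*Comparison.* Recall Euler's expansion

$$
Z(x):=1-x\cot x=\sum_{k\ge1}z_kx^{2k},\qquad z_k=\frac{2\zeta(2k)}{\pi^{2k}} .
$$

Since $\cot a-n\cot na=(Z(na)-Z(a))/a$, the right side of (10) equals

$$
\frac\pi2\,\frac{\sin a}{a}\sum_{j,k\ge1}z_jz_k\,(n^{2j}-1)(n^{2k}-1)\,a^{2(j+k-1)} .
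$$

Because $a^2=t+O(t^2)$, only terms with $j+k\le m+1$ contribute to the coefficient of $t^m$. Among these, only those with $j+k=m+1$ contain $n^{2m+2}$. As (8) and (10) hold for every $n\ge2$, we get

$$
c_m=\frac{m!}{2}\sum_{j+k=m+1}z_jz_k .
$$

Differentiating $Z$ gives $Z^2=xZ'+Z-x^2$. So the last sum is $(2m+3)z_{m+1}$, and

$$
c_m=\frac{(2m+3)\,m!\,\zeta(2m+2)}{\pi^{2m+2}} .
$$

This completes the proof of Theorem A. $\square$

**Remark.** Formula (10) determines the coefficient of every monomial $\kappa^\alpha\kappa_j^2$ in every $\mathcal P_m$. For example, it gives the terms $\frac1{175}(\kappa^{-4}\kappa_2^2+\kappa^{-2}\kappa_1^2)$ of $\mathcal P_3$, in agreement with Sorrentino's formula as normalized in [V]. The vanishing of the squared factor in (10) is Gutkin's equation $\tan na=n\tan a$ [G].

## 6. Proof of Theorem B

By Theorem A(ii), tables with the same marked length spectrum have the same $\ell,\mathcal I_1,\mathcal I_2,\dots$. We bound all derivatives of $\kappa$ in terms of these numbers. Below, $C$ denotes constants depending only on them and on the order of the derivative being estimated.

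**Step 1: two-sided bounds on $\kappa$.** By §5, $\mathcal R_2$ is a multiple of $\kappa^{4/3}$, and the unit disc determines the multiple. Equation (9a) gives $a^2=t+t^2/15+O(t^3)$. So for the disc,

$$
\Lambda(t)=2\pi\cos a=2\pi\Big(1-\frac t2+\frac{t^2}{120}+O(t^3)\Big).
$$

Together with $c_2=2/135$, this shows that for every table

$$
\mathcal I_2=\int\Big(\frac{2}{135}\,\kappa^{-8/3}\kappa_1^2+\frac1{60}\,\kappa^{4/3}\Big)ds. \tag{11}
$$

Both terms are nonnegative. By Cauchy–Schwarz,

$$
\int|\partial_s\log\kappa|\,ds\le\Big(\int\kappa^{-8/3}\kappa_1^2\,ds\Big)^{1/2}\Big(\int\kappa^{2/3}\,ds\Big)^{1/2}\le\big(135\,|\mathcal I_1|\,\mathcal I_2\big)^{1/2}.
$$

Since $\kappa$ attains its mean value $2\pi/\ell$, it follows that $C^{-1}\le\kappa\le C$. Then (11) gives $\|\kappa_1\|_2\le C$.

**Step 2: higher derivatives.** Fix $r\ge2$, and define $E\ge1$ by $E^{r-1}=1+\|\kappa_r\|_2$. Hölder's inequality for Fourier coefficients gives

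$$
\|\kappa_j\|_2\le\|\kappa_1\|_2^{\frac{r-j}{r-1}}\,\|\kappa_r\|_2^{\frac{j-1}{r-1}}\le CE^{\,j-1}\qquad(1\le j\le r).
$$

Each $\kappa_j$ with $j\ge1$ vanishes somewhere, so

$$
\|\kappa_j\|_\infty\le\big(2\|\kappa_j\|_2\|\kappa_{j+1}\|_2\big)^{1/2}\le CE^{\,j-1/2}\qquad(1\le j\le r-1).
$$

Consider a monomial (2) of $\mathcal R_{r+1}$. It has $j_i\le r-1$ and $\sum j_i\le2r$. If $d=0$, it is bounded by Step 1. Otherwise $d\ge2$, and we estimate two of its factors in $L^2$ and the others in $L^\infty$. Its integral is then at most $CE^{w}$ in absolute value, where

$$
w=\sum j_i-1-\frac d2 .
$$

If $d=2$, then $w\le2r-4$. If $d\ge3$, then $w\le2r-\frac52$. Since $c_{r+1}>0$, Theorem A(iii) yields

$$
E^{2r-2}\le2+2\|\kappa_r\|_2^2\le 2+C\Big(|\mathcal I_{r+1}|+\int|\mathcal R_{r+1}|\,ds\Big)\le CE^{2r-5/2}.
$$

Hence $E\le C$. So every derivative of $\kappa$ is uniformly bounded.

**Step 3: limits.** Take a sequence of tables with the given $\ell,\mathcal I_1,\mathcal I_2,\dots$. By Arzelà–Ascoli, a subsequence of their curvatures converges in $C^\infty(\mathbb R/\ell\mathbb Z)$. The limit is positive by Step 1.

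Normalize $\gamma(0)$ and $\gamma'(0)$ by rigid motions. The curves $\gamma$ then converge in $C^\infty$ to a closed curve with positive curvature and total curvature $2\pi$. This curve bounds a table.

Each $\mathcal I_m$ passes to the limit, being the integral of a curvature polynomial. Each $\operatorname{MLS}(p/q)$ also passes to the limit: by (1), it changes by at most $2q\|\gamma-\tilde\gamma\|_\infty$ when $\gamma$ is replaced by $\tilde\gamma$. So both sets in Theorem B are sequentially compact in the metrizable space $C^\infty(\mathbb R/\ell\mathbb Z)$, and hence compact. $\square$
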